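\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\dia}{{\rm diag\,}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\qed}{\hfill$\blacksquare$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
\section*{Higher-rank Numerical Ranges and Eigenvalue Functions of Operators}
\end{center}

\vspace{10mm}

\noindent
{\bf Abstract}

We show, for every $k$, that two bounded Hilbert space operators $A$ and $B$ have the same closed rank-$j$ numerical ranges for $1\le j\le k$ if and only if the first $k$ min-max eigenvalues of $\re(e^{-i\theta}A)$ and $\re(e^{-i\theta}B)$ agree for every $\theta$. Neither compactness nor equality of dimensions is assumed. This extends the theorem of Gau and Wu that the first $\lfloor n/2\rfloor+1$ ranges of an $n$-by-$n$ matrix determine its Kippenhahn polynomial. For matrices we obtain the bound $\lceil n/2\rceil$, which is optimal for every $n$, and we describe all matrices sharing their first $k$ ranges with a given one. The theorem holds for tuples of self-adjoint operators when the ranges are defined by half-spaces, and its analogue for ${\rm II}_1$ factors is false. The proof combines analytic Fredholm theory with G\aa rding's convexity argument for hyperbolic polynomials.

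\vspace{8mm}

\noindent
\emph{AMS Subject Classification}: 47A12, 15A60\\
\emph{Keywords}: Higher-rank numerical range; Kippenhahn polynomial; min-max eigenvalue; hyperbolicity cone.

\newpage

Let $A$ be a bounded operator on a nonzero complex Hilbert space $H$, and let $k\ge1$. The \emph{rank-$k$ numerical range} of $A$, introduced in \cite{CKZ} for use in quantum error correction, is
\[
\Lambda_k(A)=\{\lambda\in\C: PAP=\lambda P \mbox{ for some orthogonal projection $P$ of rank $k$}\}.
\]
For a self-adjoint operator $X$ on $H$, put
\[
\lambda_k(X)=\sup_{\dim M=k}\ \min\{\langle Xx,x\rangle: x\in M,\ \|x\|=1\},
\]
where $M$ runs over subspaces of $H$. For a matrix this is the $k$th largest eigenvalue. If $k>\dim H$, then $\Lambda_k(A)=\emptyset$ and $\lambda_k(X)=-\infty$. We write $A=\re A+i\,\im A$ with $\re A$ and $\im A$ self-adjoint, and call $\lambda_k(A,\theta)=\lambda_k(\re(e^{-i\theta}A))$, $\theta\in\R$, the $k$th \emph{eigenvalue function} of $A$. It determines the closure of $\Lambda_k(A)$ through
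\begin{equation}\label{LS}
\overline{\Lambda_k(A)}=\{\lambda\in\C:\re(e^{-i\theta}\lambda)\le\lambda_k(A,\theta)\mbox{ for all real }\theta\}.
\end{equation}
This is due to Li and Sze \cite[Theorem 2.2]{LS} for matrices, whose ranges are closed, and to Li, Poon and Sze \cite[Theorem 2.1]{LPS} in infinite dimensions. For $k\ge2$, many of the half-planes in (\ref{LS}) may fail to touch $\Lambda_k(A)$, which may even be empty. So a single range does not determine its eigenvalue function.

Gau and Wu \cite[Theorem 1]{GW} proved that, for an $n$-by-$n$ matrix $A$, the ranges of ranks up to $\lfloor n/2\rfloor+1$ together determine all the eigenvalue functions, or equivalently the \emph{Kippenhahn polynomial} $p_A(x,y,z)=\det(x\re A+y\im A+zI_n)$. Gift and Woerdeman \cite{GiW} reduced the number of ranks under the additional hypothesis that the trace is known. Poon and Woerdeman \cite{PW} characterized the matrices with constant eigenvalue functions by the circularity of their first $\lceil n/2\rceil$ ranges, and the passage from $p_A$ to $\Lambda_k(A)$ was made algorithmic in \cite{NV}. All of these results concern matrices.

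Our aim is to find exactly what the first $k$ ranges determine, for every $k$ and every bounded operator. The main theorem says that they carry the same information as the first $k$ eigenvalue functions.

{\bf Theorem 1.} {\em Let $A$ and $B$ be bounded operators on Hilbert spaces of any dimensions, not necessarily equal, and let $k\ge1$. Then the following are equivalent}:

(a) {\em $\overline{\Lambda_j(A)}=\overline{\Lambda_j(B)}$ for $1\le j\le k$};

(b) {\em $\lambda_j(A,\theta)=\lambda_j(B,\theta)$ for $1\le j\le k$ and all real $\theta$}.

\noindent
{\em When they hold, $A$ and $B$ have the same spectrum outside $\overline{\Lambda_k(A)}$, and it consists of isolated eigenvalues whose algebraic multiplicities are finite and equal for $A$ and $B$.}

The closures are needed. Indeed, $A=\dia(1,1/2,1/3,\ldots)$ and $B=A\oplus[0]$ satisfy (b) for every $k$, whereas $\Lambda_1(A)=(0,1]$ and $\Lambda_1(B)=[0,1]$.

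We give the consequences of Theorem 1 before its proof. The first lowers the bound of Gau and Wu for all even $n$, with no hypothesis on the trace. It also shows how further ranges can be exchanged for traces, in the spirit of \cite{GiW}.

{\bf Corollary 2.} {\em For $n$-by-$n$ matrices $A$ and $B$ and any fixed integer $k$ with $0\le k\le n/2$, the following are equivalent}:

(a) {\em $\Lambda_j(A)=\Lambda_j(B)$ for $1\le j\le\lceil n/2\rceil$};

(b) $p_A=p_B$;

(c) {\em $\Lambda_j(A)=\Lambda_j(B)$ for $1\le j\le k$, and $\tr[(\re(e^{-i\theta}A))^m]=\tr[(\re(e^{-i\theta}B))^m]$ for $1\le m\le n-2k$ and all real $\theta$}.

\noindent
{\em For every $n$, none of the ranks in} (a) {\em can be omitted.}

{\em Proof}. The zeros of $z\mapsto p_A(\cos\theta,\sin\theta,-z)$ are the numbers $\lambda_j(A,\theta)$, $1\le j\le n$. Thus (b) means that all the eigenvalue functions agree, and it implies (a) and (c). Since $\lambda_{n+1-j}(A,\theta)=-\lambda_j(A,\theta+\pi)$, Theorem 1 shows that (a) implies (b). Under (c), it shows that the $k$ largest and the $k$ smallest eigenvalues agree. The remaining $n-2k$ eigenvalues then have the same first $n-2k$ power sums, so they agree by Newton's identities.

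Finally, let $A=\dia(a_1,\ldots,a_n)$ with $a_1>\cdots>a_n$. Then $\Lambda_j(A)=[a_{n+1-j},a_j]$ for $j\le\lceil n/2\rceil$, and the other ranges are empty. For any $j\le\lceil n/2\rceil$, a small real change of $a_j$ changes $p_A$ and leaves every range of rank other than $j$ unchanged. \qed

{\bf Corollary 3.} {\em Let $A$ and $B$ be compact operators on infinite-dimensional spaces. Then $\overline{\Lambda_k(A)}=\overline{\Lambda_k(B)}$ for all $k$ if and only if $\re(e^{-i\theta}A)$ and $\re(e^{-i\theta}B)$ have the same nonzero eigenvalues, with multiplicities, for all $\theta$. If $A$ and $B$ are of trace class, this is equivalent to the identity
\[
\det(I+x\re A+y\im A)=\det(I+x\re B+y\im B),\qquad x,y\in\C.
\]
If they are normal, it is equivalent to the unitary equivalence of their restrictions to $(\ker A)^\perp$ and $(\ker B)^\perp$.}

{\em Proof}. For a compact self-adjoint $X$, the sequence $\lambda_k(X)$ lists the positive eigenvalues of $X$, followed by zeros if there are only finitely many. Applying Theorem 1 at $\theta$ and $\theta+\pi$ gives the first assertion. For $X$ of trace class, the function $r\mapsto\det(I+rX)$ determines, and is determined by, the nonzero eigenvalues of $X$. As the two determinants are entire in $(x,y)$, the second assertion follows. By (\ref{LS}), $\bigcap_k\overline{\Lambda_k(A)}=\{0\}$. So, by the last part of Theorem 1, equality of the ranges forces $A$ and $B$ to have the same nonzero eigenvalues with multiplicities. For normal operators this gives the unitary equivalence, and the converse is clear. \qed

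For matrices we can also say exactly what the first $k$ ranges leave undetermined. Write $B\sim_kA$ if the matrices $A$ and $B$, of any sizes, satisfy $\Lambda_j(B)=\Lambda_j(A)$ for $1\le j\le k$. We use the theorem of Helton and Vinnikov \cite{HV} in the form given in \cite{LPR}: \emph{if $q$ is a real homogeneous polynomial of degree $m$ in $x,y,z$, with $q(0,0,1)=1$, and $q(x,y,\cdot)$ has only real zeros for all real $x$ and $y$, then $q=p_C$ for some $m$-by-$m$ matrix $C$}. In particular, every nonconstant factor of a Kippenhahn polynomial, normalized to be monic in $z$, is again a Kippenhahn polynomial.

{\bf Theorem 4.} {\em Let $A$ be an $n$-by-$n$ matrix, let $1\le k\le n$, and let $G$ be a matrix of least size with $G\sim_kA$.}

(a) {\em A matrix $B$ satisfies $B\sim_kA$ if and only if either $p_B=p_G$, or $p_B=p_Gp_C$ for a matrix $C$ with $\Lambda_1(C)\subseteq\Lambda_k(A)$.}

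(b) {\em There is an $n$-by-$n$ matrix $B$ with $B\sim_kA$ and $p_B\ne p_A$ if and only if $\Lambda_k(A)$ has more than one point and $p_A$ has an irreducible factor $p_C$ with $\Lambda_1(C)\subseteq\Lambda_{k+1}(A)$.}

{\em Proof}. By Theorem 1, the relation $\sim_k$ means equality of the first $k$ eigenvalue functions. Since $\lambda_1(C,\cdot)$ is the support function of $\Lambda_1(C)$, for any matrix $D$ of size at least $k$ we have
\begin{equation}\label{sum}
\Lambda_1(C)\subseteq\Lambda_k(D)\iff\lambda_1(C,\cdot)\le\lambda_k(D,\cdot)\iff D\oplus C\sim_kD.
\end{equation}

(a) Sufficiency follows from (\ref{sum}). Suppose that $B\sim_kA$, and let $g$ be the greatest common divisor of $p_G$ and $p_B$, monic in $z$. By B\'ezout's theorem, $p_G/g$ and $p_B/g$ have finitely many common projective zeros. Hence, for all but finitely many $\theta$ in $[0,2\pi)$, the multiplicity of each zero of $g(\cos\theta,\sin\theta,-z)$ is the smaller of its multiplicities for $p_G$ and $p_B$. The $k$ largest zeros are therefore $\lambda_1(A,\theta),\ldots,\lambda_k(A,\theta)$. Thus $g=p_D$ for a matrix $D$, and $D\sim_kA$ by continuity in $\theta$. Minimality of $G$ gives $g=p_G$. So either $p_B=p_G$ or $p_B=p_{G\oplus C}$ for some $C$, and (\ref{sum}) applies.

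(b) Let $m$ be the size of $G$. By (a), such a $B$ exists precisely when $m<n$ and $\Lambda_k(A)$ has more than one point: two points give two different scalar choices of $C$, while a single point allows only one $C$ of size $n-m$. It remains to show that $m<n$ if and only if a factor as in (b) exists.

If $m<n$, then $p_A=p_Gp_{C'}$ with $\lambda_1(C',\cdot)\le\lambda_k(G,\cdot)$. Every irreducible factor $p_C$ of $p_{C'}$ then satisfies $\lambda_1(C,\cdot)\le\lambda_1(C',\cdot)\le\lambda_{k+1}(A,\cdot)$, as required. Conversely, let $p_C$ be a factor as in (b). Since $p_C$ and $\partial p_C/\partial z$ are coprime, $\lambda_1(C,\theta)$ is a simple eigenvalue of $\re(e^{-i\theta}C)$ for all but finitely many $\theta$ in $[0,2\pi)$. At least $k+1$ eigenvalues of $\re(e^{-i\theta}A)$ are greater than or equal to it, and for these $\theta$ only one of them comes from $C$. Hence $p_A=p_Cp_D$ with $\lambda_k(D,\cdot)\ge\lambda_1(C,\cdot)$. By (\ref{sum}), $D\sim_kA$, so $m<n$. \qed

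We shall prove Theorem 1 in any number of variables. For a tuple $\bA=(A_1,\ldots,A_d)$ of bounded self-adjoint operators on one space and for $w\in\C^d$, put $w\cdot\bA=\sum_jw_jA_j$. Following Li and Poon \cite{LP}, let
\[
\Omega_k(\bA)=\{a\in\R^d: u\cdot a\le\lambda_k(u\cdot\bA)\mbox{ for all }u\in\R^d\}.
\]
By (\ref{LS}), $\Omega_k(\re A,\im A)$ is $\overline{\Lambda_k(A)}$ when $\R^2$ is identified with $\C$.

{\bf Theorem 5.} {\em Let $\bA$ and $\bB$ be $d$-tuples of bounded self-adjoint operators, on Hilbert spaces of any dimensions, and let $k\ge1$. Then $\Omega_j(\bA)=\Omega_j(\bB)$ for $1\le j\le k$ if and only if $\lambda_j(u\cdot\bA)=\lambda_j(u\cdot\bB)$ for $1\le j\le k$ and all $u$ in $\R^d$.}

For commuting matrices, the sets $\Omega_j(\bA)$ are the halfspace depth regions of the joint eigenvalues. Theorem 5 thus contains the result of Struyf and Rousseeuw \cite{SR} that these regions determine a finite data set.

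Two further extensions suggest themselves, and both are false. The first would replace $\Omega_k(\bA)$ by the joint rank-$k$ numerical range $\Lambda_k(\bA)$, which consists of those $a\in\R^d$ for which one rank-$k$ projection $P$ satisfies $PA_jP=a_jP$ for all $j$. It is a subset of $\Omega_k(\bA)$.

{\bf Example 6.} Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, whose joint numerical range is the unit sphere of $\R^3$. For $c\in\R^3$ with $\|c\|<1$, let $\bA_c=(\sigma_j\oplus[c_j])_{j=1}^3$. The eigenvalues of $u\cdot\bA_c$ are $\|u\|$, $u\cdot c$ and $-\|u\|$, so $\Omega_2(\bA_c)=\{c\}$. The set $\Lambda_1(\bA_c)$ is the union of the segments from $c$ to the sphere, that is, the closed unit ball. Every two-dimensional subspace of $\C^3$ contains a unit vector of $\C^2\oplus0$, so $\Lambda_2(\bA_c)$ lies in the sphere as well as in $\{c\}$. Hence $\Lambda_2(\bA_c)=\Lambda_3(\bA_c)=\emptyset$. No joint range depends on $c$, although $\lambda_2(u\cdot\bA_c)$ does.

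The second extension would let the rank vary continuously. For $T$ in a ${\rm II}_1$ factor with trace $\tau$ and for $0<t\le1$, let $\Lambda_t(T)$ consist of those $\lambda$ for which $PTP=\lambda P$ for some projection $P$ in the factor with $\tau(P)=t$. Nagy \cite{N} found distinct probability measures with the same halfspace depth. His measures have unbounded support, so they do not come from bounded operators. The following ones are compactly supported.

{\bf Example 7.} We construct normal operators $T_2$ and $T_3$ in a ${\rm II}_1$ factor such that $\Lambda_t(T_2)=\Lambda_t(T_3)$ for all $t$, while $\im T_2$ and $\im T_3$ have different spectral distributions. Let $\nu_r$ be the uniform probability measure on the segment $\{r(s+i):-1\le s\le1\}$. For $r=2,3$, put
\[
\mu_r=\tfrac16\,(2\delta_0+\delta_{3i-3}+\delta_{3i+3}+\nu_6+\nu_r),
\]
and let $D_r(\lambda)$ be the infimum of $\mu_r(F)$ over the closed half-planes $F$ containing $\lambda$. We first check that $D_2=D_3$.

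Let $\bigtriangleup$ be the closed triangle with vertices $0$ and $3i\pm3$. It carries $\nu_2$ and $\nu_3$. A half-plane that meets $\bigtriangleup$ contains a vertex and so has mass at least $1/6$. A half-plane $F$ that misses $\bigtriangleup$ has mass $\nu_6(F)/6\le1/6$. Hence $D_2=D_3$ outside $\bigtriangleup$. Also $D_r(0)=1/3$.

Now let $\lambda=\rho(s+i)$ with $0<\rho\le3$ and $|s|\le1$, and put $m=1-|s|$. We claim that $6D_r(\lambda)=1+m$. One of the two closed half-planes bounded by the line through $0$ and $\lambda$ contains exactly one of $3i\pm3$ and has measure $m/2$ for both $\nu_6$ and $\nu_r$. Turning it slightly about $\lambda$, so as to exclude $0$, shows that $6D_r(\lambda)\le1+m$. For the reverse inequality, let $\lambda\in F$. If $F$ contains $0$, or both of $3i\pm3$, then $6\mu_r(F)\ge2$. Otherwise $F=\{\xi+i\eta:a\xi+b\eta\ge1\}$ contains exactly one of $3i\pm3$, and by symmetry we may assume that $a>0$. Put $h=1/(6a)$. Since $as+b\ge1/3$, the half-plane $F$ contains $6(s'+i)$ for $s'\ge s-h$ and contains $r(s'+i)$ for $s'\ge s+h$. Therefore
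\[
2\nu_6(F)+2\nu_r(F)\ge\min\{m+h,2\}+\max\{m-h,0\}\ge2m,
\]
and $6\mu_r(F)\ge1+m$. This proves the claim.

Let $T_{r,N}$ be the diagonal matrix of size $6N$ whose eigenvalues are $0$ ($2N$ times), $3i\pm3$ ($N$ times each), and the midpoints of $N$ equal subdivisions of each of the segments carrying $\nu_6$ and $\nu_r$. The number of eigenvalues in a closed half-plane $F$ differs from $6N\mu_r(F)$ by at most $2$. In a tracial ultraproduct of the algebras $M_{6N}(\C)$, which is a ${\rm II}_1$ factor, these matrices define a normal operator $T_r$ with spectral distribution $\mu_r$. If $D_r(\lambda)\ge t$, then (\ref{LS}) gives $\lambda\in\Lambda_{\lceil6Nt\rceil-2}(T_{r,N})$ for large $N$, and hence $\lambda\in\Lambda_t(T_r)$. Conversely, suppose that $PT_rP=\lambda P$ and $\lambda\in F$, and let $E$ be the spectral projection of $T_r$ for $\C\setminus F$. Then $P\wedge E=0$, so $\tau(P)\le1-\tau(E)=\mu_r(F)$. Thus $\Lambda_t(T_r)=\{\lambda:D_r(\lambda)\ge t\}$, which does not depend on $r$. However, $2$ is an eigenvalue of $\im T_2$ and not of $\im T_3$.

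We turn to the proofs of Theorems 5 and 1. Gau and Wu locate the irreducible factors of $p_A$ one at a time on the boundaries of the ranges \cite[Lemmas 5 and 8]{GW}. An operator has no such polynomial. We work instead with the set where an eigenvalue of $w\cdot\bA$ has larger multiplicity than it has for $w\cdot\bB$; for matrices, its closure is the zero set of the first determinant divided by the greatest common divisor of the two. We show that the region above this set is convex. A hyperplane supporting that region will give a point that lies in one range and not in the other.

Fix $\bA$ and $\bB$. For $u\in\R^d$, write $\alpha_j(u)=\lambda_j(u\cdot\bA)$ and $\alpha_\infty(u)=\lim_j\alpha_j(u)$, and define $\beta_j$ and $\beta_\infty$ in the same way from $\bB$. Each $\alpha_j$ is continuous or identically $-\infty$. In finite dimensions $\alpha_\infty\equiv-\infty$. In infinite dimensions $\alpha_\infty(u)$ is the maximum of the essential spectrum of $u\cdot\bA$, that is, of its spectrum in the Calkin algebra, so $\alpha_\infty$ is sublinear. By the min-max principle \cite[Theorem XIII.1]{RS},
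\begin{equation}\label{count}
\dim\ker(tI-u\cdot\bA)=\#\{j:\alpha_j(u)=t\}\qquad\mbox{for }t>\alpha_\infty(u).
\end{equation}
The set
\[
\Gamma_0=\{(t,u)\in\R\times\R^d: t>\alpha_\infty(u)\mbox{ and }t>\beta_\infty(u)\}
\]
is an open convex cone containing $\be=(1,0)$. Here a cone is a set invariant under positive scalars. Taking real parts of vectors coordinatewise, define the open set
\[
\cD=\{cv: c\in\C\setminus\{0\},\ v\in\C^{1+d},\ \re v\in\Gamma_0\}.
\]

If $\re\zeta>\alpha_\infty(\re w)$, then the real part of $\zeta I-w\cdot\bA$ is positive and invertible modulo compact operators. Thus $\zeta I-w\cdot\bA$ is Fredholm throughout this half-plane, and it is invertible for large $\zeta$. By the analytic Fredholm theorem, the spectrum of $w\cdot\bA$ in the half-plane consists of isolated eigenvalues of finite algebraic multiplicity (cf.\ \cite[Section IV.5]{K}). After rescaling, we see that for every $(z,w)\in\cD$ the number $z$ is either such an eigenvalue of $w\cdot\bA$ or a point of its resolvent set. Let $m_{\bA}(z,w)$ be its algebraic multiplicity, which is zero in the second case. Define $m_{\bB}$ likewise, and put
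\[
S=\{v\in\cD:m_{\bA}(v)>m_{\bB}(v)\},\qquad Z=\overline{S}\cap\cD.
\]
The analyticity of joint spectra is known (cf.\ \cite{SYZ}). The first lemma is a version that compares two tuples.

{\bf Lemma 8.} (a) {\em $cZ=Z$ for every nonzero complex $c$, and $\be\notin Z$.}

(b) {\em Near each point of $\cD$, the set $Z$ is the zero set of a holomorphic function.}

(c) {\em If $(z,u)\in Z$ and $u\in\R^d$, then $z$ is real and $(z,u)$ is a limit of real points of $S$.}

{\em Proof}. Multiplicities are unchanged by nonzero scalars, and $zI-w\cdot\bA$ is invertible for $(z,w)$ near $\be$. This gives (a).

Let $(z_0,w_0)\in\cD$. Choose an open disc $\Delta$ about $z_0$ and an open ball $U$ about $w_0$ such that $\overline{\Delta}\times U\subseteq\cD$ and $\partial\Delta$ misses the spectra of $w\cdot\bA$ and $w\cdot\bB$ for all $w\in U$. The Riesz projection $E(w)$ of $w\cdot\bA$ for $\Delta$ is holomorphic in $w$ and has constant finite rank. Hence
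\[
f_{\bA}(z,w)=\prod_{\zeta\in\Delta}(z-\zeta)^{m_{\bA}(\zeta,w)}
\]
is a monic polynomial in $z$ of constant degree. Its coefficients are holomorphic on $U$, because the power sums $\tr[(w\cdot\bA)^\ell E(w)]$ of its zeros are. Define $f_{\bB}$ in the same way.

Over the quotient field of the ring of holomorphic functions on $U$, write $f_{\bA}=gq$ and $f_{\bB}=g\tilde q$, where $g,q,\tilde q$ are monic in $z$ and $q,\tilde q$ are coprime. Off the zero set of a common denominator of their coefficients, these three polynomials have all their zeros in $\Delta$. Their coefficients are therefore bounded, and extend holomorphically to $U$ by Riemann's extension theorem. The resultant $R(w)$ of $q$ and $\tilde q$, taken to be $1$ if one of them is constant, is holomorphic and not identically zero.

Now $m_{\bA}(z,w)-m_{\bB}(z,w)$ is the order of $q(\cdot,w)$ at $z$ minus the order of $\tilde q(\cdot,w)$ at $z$. So, inside $\Delta\times U$,
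\[
\{q=0,\ R\ne0\}\subseteq S\subseteq\{q=0\}.
\]
The set $\{R\ne0\}$ is dense in $U$, and the zeros of $q(\cdot,w)$ depend continuously on $w$. Hence $Z=\{q=0\}$ in $\Delta\times U$, which proves (b).

If $w_0$ is real, then $R$ cannot vanish on a real neighborhood of $w_0$. So if $(z_0,w_0)\in Z$, it is a limit of points $(z_n,u_n)\in S$ with $u_n$ real. Each $z_n$ is an eigenvalue of the self-adjoint operator $u_n\cdot\bA$ and hence is real. This proves (c). \qed

The next two lemmas adapt G\aa rding's proof \cite{G} that the hyperbolicity cone of a polynomial is convex. Since $Z$ is defined only in $\cD$, we count zeros in half-planes that stay inside $\cD$.

{\bf Lemma 9.} {\em Let $y\in\Gamma_0\setminus Z$, and let $x_s$, $0\le s\le1$, be a continuous path in $\C^{1+d}$ with $\re x_s\in\Gamma_0$. Assume that $x_s+i\eta y\notin Z$ for all $s$ and all real $\eta$. Put $\Pi_s=\{x_s+\zeta y:\re\zeta\ge0\}$. If $\Pi_0$ misses $Z$, then so does $\Pi_1$.}

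{\em Proof}. The points of $\Pi_s$ have real parts in $\Gamma_0$, so they lie in $\cD$. Since $\cD\setminus Z$ is open and contains $y$, there is an $M$, independent of $s$, such that $x_s+\zeta y=\zeta(y+x_s/\zeta)\notin Z$ for $|\zeta|\ge M$. By compactness, the set $J$ of those $s$ for which $\Pi_s$ meets $Z$ is closed.

Let $s\in J$, say $x_s+\zeta_0y\in Z$. Then $\re\zeta_0>0$. By Lemma 8 (b), the set of $\zeta$ in the open right half-plane with $x_s+\zeta y\in Z$ is locally the zero set of a holomorphic function. It is bounded, so by the identity theorem it is discrete. Let $q$ define $Z$ near $x_s+\zeta_0y$. Hurwitz's theorem shows that $\zeta\mapsto q(x_{s'}+\zeta y)$ has a zero near $\zeta_0$ for all $s'$ near $s$. Thus $J$ is also open in $[0,1]$. As $0\notin J$, it is empty. \qed

{\bf Lemma 10.} {\em The set
\[
\Gamma=\{y\in\Gamma_0: y+t\be\notin Z\mbox{ for all }t\ge0\}
\]
is an open convex cone containing $\be$. No point of $Z$ has its real part in $\Gamma$.}

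{\em Proof}. By Lemma 8 (a), $\Gamma$ is a cone containing $\be$. It is invariant under addition of positive multiples of $\be$. Hence it contains the segment from each of its points to $\be$, and is path connected. Let $y\in\Gamma$. For $y'$ near $y$, we have $y'+t\be=t(\be+y'/t)\notin Z$ for all $t$ beyond some fixed $t_0$. The compact segment $y+[0,t_0]\be$ lies in the open set $\cD\setminus Z$. It follows that $\Gamma$ is open.

Next let $y\in\Gamma$ and $x\in\R^{1+d}$. We show that $y+ix\notin Z$. Choose $\varepsilon>0$ with $y_1=y-\varepsilon\be\in\Gamma$. We apply Lemma 9 to $y_1$ and the path $x_s=\varepsilon\be+isx$. For real $\eta$,
\[
x_s+i\eta y_1=i(sx+\eta y_1-i\varepsilon\be).
\]
The vector in parentheses has a nonreal first coordinate and real remaining coordinates. So this point is not in $Z$, by Lemma 8 (a) and (c). For $\re\zeta>0$, we have
\[
x_0+\zeta y_1=\zeta\,(y_1+(\varepsilon/\zeta)\be).
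\]
This point is not in $Z$ for the same reason when $\zeta$ is not real, and because $y_1\in\Gamma$ when $\zeta>0$. Thus $\Pi_0$ misses $Z$, and Lemma 9 gives $y+ix=x_1+y_1\notin Z$.

Finally, let $y,y'\in\Gamma$, and take a path $x_s$ in $\Gamma$ from $y$ to $y'$. We have just shown that $x_s+i\eta y\notin Z$ for real $\eta$. The points $x_0+\zeta y=(1+\zeta)y$, $\re\zeta\ge0$, are not in $Z$ either. Lemma 9 gives $y'+y\notin Z$. Replacing $y'$ by $y'+t\be$ with $t\ge0$, we conclude that $y+y'\in\Gamma$. Hence the cone $\Gamma$ is convex. \qed

The last lemma shows that the first disagreement between eigenvalue functions is visible in the range of the same rank.

{\bf Lemma 11.} {\em Assume that $\alpha_j=\beta_j$ for $1\le j<k$ and that $\beta_\infty\le\alpha_k$.}

(a) {\em The set $O=\{(t,u)\in\R\times\R^d:t>\alpha_k(u)\}$ is contained in $\Gamma$.}

(b) {\em If $\alpha_k(u_0)>\beta_k(u_0)$ for some $u_0$, then $\Omega_k(\bA)\not\subseteq\Omega_k(\bB)$.}

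{\em Proof}. (a) The set $O$ is open in $\R^{1+d}$ and lies in $\Gamma_0$. For $(t,u)\in O$, formula (\ref{count}) gives
\[
m_{\bA}(t,u)=\#\{j<k:\alpha_j(u)=t\}=\#\{j<k:\beta_j(u)=t\}\le m_{\bB}(t,u).
\]
Thus $O$ misses $S$, and by Lemma 8 (c) it misses $Z$. Since $O+t\be\subseteq O$ for $t\ge0$, we obtain $O\subseteq\Gamma$.

(b) Put $t_0=\alpha_k(u_0)$, which is finite. If $(t_0,u_0)\in\Gamma_0$, then (\ref{count}) gives
\[
m_{\bB}(t_0,u_0)=\#\{j<k:\beta_j(u_0)=t_0\}<\#\{j\le k:\alpha_j(u_0)=t_0\}\le m_{\bA}(t_0,u_0),
\]
so $(t_0,u_0)\in Z$. Whether or not it lies in $\Gamma_0$, the point $(t_0,u_0)$ is therefore outside $\Gamma$. By Lemma 10 and the separation theorem, there is a linear functional $\ell$ that is positive on $\Gamma$ and satisfies $\ell(t_0,u_0)\le0$. As $\ell(\be)>0$, we may assume that $\ell(t,u)=t-u\cdot a$ for some $a\in\R^d$. Positivity of $\ell$ on $O$ says that $u\cdot a\le\alpha_k(u)$ for all $u$, that is, $a\in\Omega_k(\bA)$. On the other hand, $u_0\cdot a\ge t_0>\beta_k(u_0)$, so $a\notin\Omega_k(\bB)$. \qed

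{\em Proof of Theorem $5$}. Equal eigenvalue functions define equal sets $\Omega_j$. For the converse we use induction on $k$, so we may assume that $\alpha_j=\beta_j$ for $j<k$ and that $\Omega_k(\bA)=\Omega_k(\bB)$.

We first check that $\beta_\infty\le\alpha_k$. This is trivial if $\beta_\infty\equiv-\infty$. Otherwise $\beta_\infty$ is sublinear, and for each $u$ the Hahn--Banach theorem provides an $a\in\R^d$ with $u\cdot a=\beta_\infty(u)$ and $u'\cdot a\le\beta_\infty(u')\le\beta_k(u')$ for all $u'$. Then $a\in\Omega_k(\bB)=\Omega_k(\bA)$, so $\beta_\infty(u)=u\cdot a\le\alpha_k(u)$.

Lemma 11 (b) now gives $\alpha_k\le\beta_k$. Exchanging $\bA$ and $\bB$ gives $\beta_k\le\alpha_k$. \qed

{\em Proof of Theorem $1$}. Take $\bA=(\re A,\im A)$ and $\bB=(\re B,\im B)$. Then $\alpha_j(\cos\theta,\sin\theta)=\lambda_j(A,\theta)$, and $\alpha_j$ is positively homogeneous; the same holds for $\beta_j$ and $B$. The equivalence of (a) and (b) follows from (\ref{LS}) and Theorem 5.

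Assume that these conditions hold, and let $z\notin\overline{\Lambda_k(A)}$. By (\ref{LS}), $\re(e^{-i\theta}z)>\lambda_k(A,\theta)$ for some $\theta$. The real part of the vector $e^{-i\theta}(z,1,i)$ is $(\re(e^{-i\theta}z),\cos\theta,\sin\theta)$. Since $\beta_\infty\le\beta_k=\alpha_k$, Lemma 11 (a) places this point in $\Gamma$. By Lemmas 10 and 8 (a), $(z,1,i)\in\cD\setminus Z$. As $(1,i)\cdot\bA=A$ and $(1,i)\cdot\bB=B$, the number $z$ is, for each of $A$ and $B$, either a resolvent point or an isolated eigenvalue of finite algebraic multiplicity, and its multiplicity for $A$ is at most that for $B$. By symmetry, the two multiplicities are equal. \qed

\end{document}
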